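\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gC}{\widetilde{\mathbb{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ginf}{\mathcal{G}^\infty}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathfrak{i}}
\newcommand{\WF}{\mathrm{WF}_g}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
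\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Regularity without ellipticity for systems of partial differential equations with constant Colombeau coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"ormann and Oberguggenberger proved that WH-elliptic operators with constant Colombeau coefficients and slow scale radius are $\Ginf$-hypoelliptic. We determine what remains of this theorem when no ellipticity is assumed. For an arbitrary system with constant generalized coefficients and arbitrary open sets $\om\subseteq\Om$, we give a necessary and sufficient condition for $\Ginf$-regularity of solutions to propagate from $\om$ to $\Om$, also microlocally. The operator enters only through a family of complex algebraic varieties, obtained by rescaling its high frequency zeros by $\log(1/\eps)$. From this we derive the exact domain of regularity for convex sets, a characterization of the linear subspaces that can carry singularities, and a geometric criterion for all open sets when the varieties are unions of affine spaces.
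\end{abstract}

\section{Introduction}

This paper asks how much of the elliptic regularity theorem in the Colombeau algebra $\G$ survives when ellipticity is given up. Let $P(D)$, $D=-i\partial$, be a matrix of differential operators on $\R^n$ with coefficients in the ring $\gC$ of generalized constants. Regularity is measured by the subalgebra $\Ginf$. Given open sets $\om\subseteq\Om$, we want to decide whether every $u$ with components in $\G(\Om)$ satisfies
\begin{equation}\label{question}
 P(D)u\in\Ginf(\Om)\ \text{ and }\ u|_\om\in\Ginf(\om)
 \quad\Longrightarrow\quad u\in\Ginf(\Om).
\end{equation}
The case $\om=\emptyset$ is $\Ginf$-hypoellipticity. H\"ormann and Oberguggenberger \cite[Theorem 5.5]{HO} established it for scalar operators of order $m$ which are \emph{WH-elliptic}, that is,
\begin{equation}\label{WH}
 |P_\eps(\xi)|\ge\eps^N(1+|\xi|)^m,\qquad
 |\partial^\alpha P_\eps(\xi)|\le C_\alpha|P_\eps(\xi)|(1+|\xi|)^{-|\alpha|}
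\end{equation}
for $|\xi|\ge r_\eps$, provided the radius is of \emph{slow scale}: $r_\eps=O(\eps^{-b})$ for all $b>0$. Their examples show that the conclusion can fail for a larger radius. It fails, for instance, for the Helmholtz operator $-\Delta-\eps^{-2}$.

The sufficient condition was later extended to hypoelliptic symbols with variable coefficients by H\"ormann, Oberguggenberger and Pilipovi\'c \cite{HOP}, and to pseudodifferential operators in \cite{GGO,GH}. The paper \cite{GH} also treats propagation of singularities for first order hyperbolic equations. For scalar operators with constant coefficients and invertible weight function, Garetto \cite{Ga08,Ga09,Ga10} characterized $\Ginf$-hypoellipticity by means of fundamental solutions. She also found a necessary condition on the symbol: zeros with imaginary part $O(\log(1/\eps))$ must be of slow scale. We know of no result on (\ref{question}) for general operators that are not hypoelliptic, and these are our main concern. The closest classical result is due to H\"ormander \cite[Section 11.3]{H2}. For a scalar operator with complex coefficients acting on distributions, he settled the corresponding question when both sets are convex and when $\Om\setminus\om$ is a linear subspace.

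We describe the results. Put $L=\lceil\log(1/\eps)\rceil$ and $h=1/L$. Let $\xi_\eps\in\R^n$ grow like a positive power of $1/\eps$. Along an ultrafilter, the generalized points $\zeta$ at which the matrix
\[
 P_\eps(\xi_\eps+L\zeta)
\]
fails to be injective converge to an ordinary algebraic set $W\subseteq\C^n$. We call $W$ a \emph{limit variety} of $P$. The main result, Theorem \ref{main}, applies to every system and every pair of open sets. It says that (\ref{question}) holds if and only if, for each limit variety $W$, the system with classical coefficients
\begin{equation}\label{model}
 Q(hD)v=0\quad\text{for all } Q\in\C[\zeta]\text{ vanishing on }W
\end{equation}
has unique continuation from $\om$ to $\Om$. Here $v$ is of size $e^{O(1/h)}$, and equations and vanishing are understood weakly, up to errors smaller than every $e^{-C/h}$. Thus multiplicities, the matrix structure of $P$, and all terms that disappear in the limit have no influence on (\ref{question}).

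Call a hyperplane \emph{characteristic} if its normal is a point at infinity of some limit variety. The criterion then takes the following explicit forms.
\begin{itemize}
\item Let $\om\ne\emptyset$ and $\Om$ be convex. Then (\ref{question}) holds if and only if every characteristic hyperplane that meets $\Om$ meets $\om$. We also find the exact set to which regularity spreads (Theorem \ref{convex}).
\item A linear subspace $V$ can carry singularities of a solution if and only if some limit variety contains a translate of $V^\perp+iV^\perp$ (Theorem \ref{subspace}).
\item Suppose the limit varieties are unions of affine spaces, as for the Helmholtz operator and for all scalar first order operators. Then, for arbitrary open sets, (\ref{question}) holds if and only if every bicharacteristic leaf in $\Om$ meets $\om$ (Theorem \ref{leaves}).
\end{itemize}
All statements hold microlocally. Under the hypotheses of \cite[Theorem 5.5]{HO} every limit variety is empty, so that theorem is the simplest case of ours.

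Several tools are borrowed. Limit varieties are modelled on H\"ormander's localizations at infinity \cite[Sections 10.2 and 11.3]{H2}. Our cut-off functions are those of Ehrenpreis, cf.\ \cite[Theorem 1.4.2]{H1}. Lemmas \ref{holmgren}--\ref{nullwave} adapt Holmgren's theorem, the convexity argument and the null solutions of \cite[Sections 8.5--8.6]{H1}. The principal new step is Proposition \ref{transfer}. It passes between (\ref{model}) and the original system without enlarging supports, using differential operators with polynomial coefficients whose order is $o(L)$.

The paper is organized as follows. Section 2 fixes notation. Section 3 introduces limit varieties and proves two algebraic lemmas, and Section 4 gives examples. Section 5 sets up the class of solutions used for (\ref{model}). The regularity theorem is proved in Section 6, and its geometric forms in Section 7.

\section{Colombeau algebras}

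We use the special Colombeau algebra, see \cite{GKOS}. A net $(u_\eps)_{0<\eps<1}$ of smooth functions on $\Om$ represents an element of $\G(\Om)$ if, on each compact set, each derivative is $O(\eps^{-N})$ for some $N$. It represents zero if these derivatives are $O(\eps^q)$ for all $q$. It represents an element of $\Ginf(\Om)$ if $N$ can be chosen to depend on the compact set only. We usually omit the subscript $\eps$.

A point $(x_0,\theta)$ lies outside the wave front set $\WF(u)$ if there are a neighborhood $U_0$ of $x_0$ and a conic neighborhood $\Ga_0$ of $\theta$ with the following property: for each $\phi\in\D(U_0)$ there is $N$ such that, for all $l$,
\begin{equation}\label{rapid}
 \sup_{\xi\in\Ga_0}(1+|\xi|)^l\,|\widehat{\phi u_\eps}(\xi)|=O(\eps^{-N}).
\end{equation}
The projection of $\WF(u)$ to $\Om$ is the $\Ginf$-singular support, see \cite[Section 6]{HO}. For vectors we take the union over the components.

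Throughout, $\Ga\subseteq\R^n\setminus0$ is a fixed open cone, and $P(\xi)$ is a matrix over $\gC[\xi]$ with $\nu$ columns and any number of rows. We call $u$ \emph{$\Ga$-regular} in an open set $U$ if $\WF(u)$ does not meet $U\times\Ga$.

\begin{defn}
Let $\om\subseteq\Om$ be open. We say that $P$ \emph{propagates regularity from $\om$ to $\Om$} if $u\in\G(\Om)^\nu$ is $\Ga$-regular in $\Om$ whenever $P(D)u$ is $\Ga$-regular in $\Om$ and $u$ is $\Ga$-regular in $\om$.
\end{defn}

For $\Ga=\R^n\setminus0$ this is (\ref{question}). The relevant frequencies are the nets in $\R^n$ with
\begin{equation}\label{fast}
 \eps^{-b}\le|\xi_\eps|\le\eps^{-1/b}\ \text{ for some }b\in(0,1),\qquad
 \xi_\eps/|\xi_\eps|\to\theta\in\Ga .
\end{equation}
An \emph{oscillation} is a generalized function $e^{ix\cdot\xi}a$ with $\xi$ as in (\ref{fast}) and $a\in\Ginf(\Om)^\nu$.

\begin{lemma}\label{osc}
An oscillation vanishes in every open set in which it is $\Ga$-regular.
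\end{lemma}
\begin{proof}
Let $(x_0,\theta)\notin\WF(e^{ix\cdot\xi}a)$ and let $\phi\in\D$ be supported near $x_0$. By (\ref{rapid}) and (\ref{fast}), $\widehat{\phi a}(\eta)=O(\eps^q)$ for every $q$, uniformly for $|\eta|\le|\xi|^{1/2}$. Since $a\in\Ginf$, the integral of $|\widehat{\phi a}|$ over the remaining $\eta$ is $O(\eps^q)$ too. Hence $\phi a=0$.
\end{proof}

To avoid the zero divisors of $\gC$ we work along an ultrafilter $\U$ on $(0,1)$ converging to $0$. A statement holds for \emph{most} $\eps$ if it holds on a set belonging to $\U$. Once $\U$ is chosen, inequalities, limits and the symbols $O$, $o$ refer to most $\eps$. Recall that
\[
 L=\lceil\log(1/\eps)\rceil,\qquad h=1/L .
\]
A net of numbers is \emph{moderate} if its modulus is at most $e^{CL}$ for some $C$. It is \emph{negligible} if its modulus is at most $e^{-CL}$ for every $C$.

We use two \emph{diagonal arguments}. Suppose each of the statements $A_1,A_2,\dots$ holds for most $\eps$. Then there is a net $j(\eps)\to\infty$ such that $A_1,\dots,A_{j(\eps)}$ hold at $\eps$; take the largest such $j\le1/\eps$. There is also a sequence $\eps_k\downarrow0$ such that $A_1,\dots,A_k$ hold at $\eps_k$.

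The moderate nets modulo the negligible ones form a field $\K$, the complex version of Robinson's field of asymptotic numbers \cite{LR}. It is algebraically closed, because a monic polynomial with moderate coefficients has moderate roots. The classes of bounded nets form a valuation ring $\cO\ne\K$. Its maximal ideal $\m$ consists of the classes tending to $0$, and its residue field is $\C$. For $q\in\cO[\zeta]$ we write $\bar q=\lim q\in\C[\zeta]$.

We need four facts on valued fields. The first three are standard \cite[Chapter VI]{B}, and the last is Robinson's model completeness theorem \cite{R}. The maximal ideal of a valuation ring $\cO'$ is denoted by $\m'$.
\begin{itemize}
\item[(V1)] If $B$ is a subring of a field $K'$ and $\mathfrak n$ is a prime ideal of $B$, then $K'$ has a valuation ring $\cO'\supseteq B$ with $\m'\cap B=\mathfrak n$.
\item[(V2)] Let $K'$ be algebraic over $K_1$ and let $\cO'$ be a valuation ring of $K'$. Every element of $\cO'$ has the form $t/t_0$, with $t,t_0$ integral over $\cO'\cap K_1$ and $t_0\notin\m'$.
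\item[(V3)] A finitely generated torsion free module over a valuation ring is free.
\item[(V4)]Ition Let $(\K',\cO')$ be an algebraically closed valued extension of $(\K,\cO)$. A first order statement about valued fields, with parameters in $\K$, holds in $\K$ if and only if it holds in $\K'$.
\end{itemize}

\section{Limit varieties and characteristic directions}

For an ideal $I\subseteq\K[\zeta]$, $\zeta=(\zeta_1,\dots,\zeta_n)$, put
\[
 W(I)=\{\lim\tau:\ \tau\in\cO^n\text{ is a zero of }I\},\qquad
 \bar I=\{\bar q:\ q\in I\cap\cO[\zeta]\}.
\]
Then $\bar I$ is an ideal of $\C[\zeta]$. For $W\subseteq\C^n$ let $\id(W)$ be the ideal of complex polynomials vanishing on $W$.

\begin{defn}
A \emph{fast frequency} is a pair $\sigma=(\U,\xi)$, where the net $\xi$ satisfies (\ref{fast}) along the ultrafilter $\U$. Put $P_\sigma(\zeta)=P(\xi+L\zeta)$. Let $I_\sigma\subseteq\K[\zeta]$ be the ideal generated by the $\nu\times\nu$ minors of $P_\sigma$; it is zero if $P$ has fewer than $\nu$ rows. The set $W_\sigma=W(I_\sigma)$ is the \emph{limit variety} of $P$ at $\sigma$.

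A vector $N\in\R^n\setminus0$ is \emph{characteristic} for an algebraic set $W$ if the principal part of every nonzero $Q\in\id(W)$ vanishes at $N$. It is characteristic for $P$ if it is so for some $W_\sigma$. A hyperplane is characteristic if its normal is.
\end{defn}

Equivalently, $N$ is characteristic for $W$ if it defines a point at infinity of the projective closure of $W$. The next lemma shows that limit varieties are algebraic. It is a form of the fundamental theorem of tropical geometry, cf.\ \cite{MS}; we include a proof that is valid for our field.

\begin{lemma}\label{zeros}
$W(I)$ is the zero set of $\bar I$.
\end{lemma}
\begin{proof}
Clearly $\bar I$ vanishes on $W(I)$. Conversely, let $z\in\C^n$ be a zero of $\bar I$ and put $B=\cO[\zeta]/(I\cap\cO[\zeta])$. The map $q\mapsto\bar q(z)$ is well defined on $B$. Let $\mathfrak n$ be its kernel, and let $\mathfrak q\subseteq\mathfrak n$ be a minimal prime of $B$.

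The elements of $\mathfrak q$ are zero divisors in $B$, whereas the nonzero elements of $\cO$ are not. So an algebraic closure $\K'$ of the fraction field of $B/\mathfrak q$ contains $\K$. Apply (V1) to $\mathfrak n/\mathfrak q$. We obtain $\cO'\supseteq\cO$ with $\m'\supseteq\m$, hence a valued extension of $\K$. The class $\tau$ of $\zeta$ is a zero of $I$ with $\tau_j-z_j\in\m'$ for all $j$. Since $I$ is finitely generated, (V4) gives such a zero in $\K^n$.
\end{proof}

\begin{rem}\label{scalar}
Let $P$ be scalar. If all coefficients of $P_\sigma$ are negligible, then $W_\sigma=\C^n$. Otherwise let $c_\eps$ be the largest of their moduli. By Gauss' lemma, $\bar I_\sigma$ is generated by the nonzero polynomial
\[
 Q_\sigma(\zeta)=\lim c_\eps^{-1}P_\eps(\xi_\eps+L\zeta).
\]
Thus $W_\sigma=\{Q_\sigma=0\}$, and its characteristic vectors are the real zeros of the principal part of $Q_\sigma$.
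\end{rem}

We shall have to move points $\zeta$ near $W(I)$ to nearby zeros of $I$, in a way that depends algebraically on $\zeta$. Such a displacement is multivalued in general. We therefore represent it as a quotient $Y/\Theta$ of matrices.

\begin{lemma}\label{matrices}
Let $\p\supseteq\bar I$ be a prime ideal of $\C[\zeta]$. There are commuting square matrices $\Theta,Y_1,\dots,Y_n$ over $\cO[\zeta]$ such that
\begin{itemize}
\item[(a)] each $\bar Y_j$ is nilpotent modulo $\p$, and $\tr\bar\Theta\notin\p$;
\item[(b)] for every $m$ and every $f\in I\cap\cO[\zeta]$ of degree at most $m$,
\begin{equation}\label{taylor}
 \sum_{|\gamma|\le m}\frac{\partial^\gamma f(\zeta)}{\gamma!}\,\Theta^{m-|\gamma|}Y^\gamma=0 .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kappa$ be the fraction field of $\C[\zeta]/\p$, and let $z\in\kappa^n$ be the class of $\zeta$. We may assume that $s=(\zeta_1,\dots,\zeta_d)$ gives a transcendence basis of $\kappa$. The ring
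\[
 \cO_1=\{q_1/q_2:\ q_1,q_2\in\cO[s],\ \bar q_2\ne0\}
\]
is a valuation ring of $\K(s)$ with residue field $\C(s)$. Extend it to a valuation ring $\cO'$ of an algebraic closure $\K'$ of $\K(s)$. The residue field $\kappa'$ of $\cO'$ is algebraically closed, so we may embed $\kappa$ in $\kappa'$ over $\C(s)$.

By Lemma \ref{zeros}, every point of $\cO^n$ at which the generators of $\bar I$ take values in $\m$ is congruent modulo $\m$ to a zero of $I$. This is a first order statement, so it holds in $\K'$. Hence $I$ has a zero $\tau\in\cO'^n$ with residue $z$. By (V2) we can write $\tau_j=t_j/t_0$, with $t_0,\dots,t_n$ integral over $\cO_1$ and $t_0\notin\m'$. By (V3), the ring
\[
 B=\cO_1[t_0,\dots,t_n][\zeta_{d+1},\dots,\zeta_n]\subseteq\K'[\zeta_{d+1},\dots,\zeta_n]
\]
is a free module of finite rank over $\Lambda=\cO_1[\zeta_{d+1},\dots,\zeta_n]$.

Taking residues and substituting $z_j$ for $\zeta_j$ defines a homomorphism $\pi:B\to\kappa'$. It satisfies
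\[
 \pi(\Lambda)=\kappa,\qquad \pi(t_0)\neq0,\qquad \pi(t_j-t_0\zeta_j)=0\quad(1\le j\le n).
\]
Let $\bar B=B/(\Lambda\cap\ker\pi)B$. This is a finite dimensional algebra over $\kappa$. It has finitely many prime ideals, all maximal, and $\ker\pi$ defines one of them. Choose $e\in B$ outside this ideal and inside all the others.

In $\bar B$ the elements $e(t_j-t_0\zeta_j)$ are nilpotent, while $et_0$ is not. Since $\kappa$ has characteristic zero, some power $(et_0)^l$, $l\ge1$, has nonzero trace on $\bar B$. Replacing $e$ by $e^lt_0^{l-1}$ we may assume $l=1$. Let $\Theta$ and $Y_j$ be the matrices of multiplication by $et_0$ and $e(t_j-t_0\zeta_j)$ in a basis of $B$ over $\Lambda$. Their entries lie in $\cO[\zeta]$ after we multiply $e$ by a common denominator $q\in\cO[s]$ with $\bar q\ne0$. This gives (a). By Taylor's formula, the left side of (\ref{taylor}) is the matrix of multiplication by $(et_0)^mf(\tau)=0$.
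\end{proof}

\section{Examples}

Here $\Ga=\R^n\setminus0$. We compute some limit varieties and record what Section 7 yields for them.

\begin{ex}\label{exWH}
Assume (\ref{WH}) with $r_\eps$ of slow scale. Every fast frequency satisfies $|\xi|\ge r_\eps$ and $L/|\xi|\to0$. So $P(\xi)\ne0$ in $\K$ and $P_\sigma/P(\xi)\to1$. All limit varieties are empty.

Without the condition on the radius, WH-ellipticity puts no restriction on a single $Q_\sigma$. Given $0\ne Q\in\C[\zeta]$, choose $2k>\deg Q$ and put
\[
 P_\eps(\xi)=Q(\eta/L)+\eps(\eta\cdot\eta)^k,\qquad \eta=\xi-e_1/\eps .
\]
This operator is WH-elliptic for a large radius. Its limit variety at $\xi=e_1/\eps$ is $\{Q=0\}$.
\end{ex}

\begin{ex}\label{exHelm}
For $P_\eps(\xi)=\xi\cdot\xi-\eps^{-2}$ we have
\[
 P_\sigma(\zeta)=P(\xi)+2L\,\xi\cdot\zeta+L^2\zeta\cdot\zeta .
\]
The nonempty limit varieties are hyperplanes $\theta\cdot\zeta=\mathrm{const}$, and every real unit vector $\theta$ occurs. By Theorem \ref{leaves}, (\ref{question}) holds exactly when every maximal line segment in $\Om$ meets $\om$. For $P_\eps(\xi)=\eps\xi_1+i\xi_2$, which is \cite[Example 4.1]{HO}, we get the lines $\zeta_2=\mathrm{const}$. Here only the segments parallel to the $x_2$-axis have to meet $\om$.
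\end{ex}

\begin{ex}
Let $Q$ be a nonconstant hypoelliptic polynomial in the classical sense, so that $Q(\eta+\zeta)/Q(\eta)\to1$ as $\eta\to\infty$ in $\R^n$. Put $P_\eps(\xi)=Q((\xi-e_1/\eps)/L)$. The nonempty limit varieties are the real translates of $\{Q=0\}$.

For $Q=\zeta\cdot\zeta$ there are no characteristic vectors. The operator is not $\Ginf$-hypoelliptic, but a solution of $Pu=0$ on a connected set is either regular everywhere or singular everywhere (Corollary \ref{three}).

For $Q=i\zeta_1+\zeta_2^2$ the vector $e_1$ is characteristic, but the parabola $Q=0$ contains no complex line. Thus the half plane $x_1\ge0$ is the singular support of a solution, although no line can carry singularities. This cannot happen for classical scalar operators acting on distributions, where half spaces and hyperplanes are governed by the same condition \cite[Section 11.3]{H2}.
\end{ex}

\begin{ex}
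The limit variety of a system is not determined by those of its equations. Consider $D_1u=0$, $(D_1+\eps D_2)u=0$ on $\R^3$ at $\xi=e_3/\eps$. Each equation has the limit variety $\zeta_1=0$. The system has the limit variety $\zeta_1=\zeta_2=0$.
\end{ex}

\section{Waves on the logarithmic scale}

Fix an ultrafilter $\U$, and put
\[
 \|\vphi\|_j=\max_{|\alpha|\le j}\sup|(hD)^\alpha\vphi| .
\]
A \emph{test net} in an open set $U$ is a net of smooth functions, supported in a fixed compact subset of $U$, such that $\|\vphi\|_{ML}$ is moderate for every $M\in\N$. Then $|\hat\vphi(\eta)|\le e^{CL}(1+h|\eta|)^{-L}$. Hence, with a constant $C$ independent of $A\ge1$,
\begin{equation}\label{tail}
 \int_{|\eta|\ge AL}|\hat\vphi(\eta)|\,d\eta\le e^{CL}A^{-L/2}.
\end{equation}
Products of test nets are test nets, since $\|\vphi\psi\|_j\le2^j\|\vphi\|_j\|\psi\|_j$. By Cauchy's inequalities, test nets may also be multiplied by nets of entire functions that are moderate on compact subsets of $\C^n$.

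Fix an even function $0\le\rho\in\D(\{|x|<1\})$ with integral one, and put $\rho_t=t^{-n}\rho(\cdot/t)$. For fixed $\delta>0$ the convolution power $\rho_{\delta h}^{*L}$ is supported in $|x|\le\delta$. It is a test net, as one sees by letting at most $M$ derivatives fall on each factor. Convolving it with indicator functions gives \emph{cut-off nets}. These are test nets with values in $[0,1]$, equal to $1$ on a given compact set and supported in a given neighborhood of it. They do not depend on $\U$.

\begin{defn}
A \emph{wave} in $\Om$ is a net $v$ of distributions with the following property. There is a net of integers $J=o(L)$ such that, for each compact $K\subset\Om$,
\[
 |\langle v,\phi\rangle|\le e^{C_KL}\|\phi\|_J\qquad\text{for all }\phi\in\D(K).
\]
A wave is \emph{null} in $U\subseteq\Om$ if $\langle v,\vphi\rangle$ is negligible for all test nets $\vphi$ in $U$. We write $v\equiv0$ if $v$ is null in $\Om$. For an algebraic set $W\subseteq\C^n$, a \emph{$W$-wave} is a wave with $Q(hD)v\equiv0$ for all $Q\in\id(W)$.
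\end{defn}

Cut-off nets yield partitions of unity. So there is a largest open set in which $v$ is null, and we denote its complement in $\Om$ by $\supp v$.

For a polynomial $T(x,\zeta)$ let $|T|$ be the sum of the moduli of its coefficients. This norm is submultiplicative. A net of polynomials is \emph{short} if its degree is $o(L)$ and $|T|$ is moderate. Let $T(x,hD)$ be the corresponding operator, with the powers of $x$ on the left. It maps waves to waves, and its transpose preserves test nets. Hence it does not enlarge supports. If $|T|$ is negligible, then $T(x,hD)v\equiv0$.

In particular, waves modulo null waves form a $\K[\zeta]$-module, with $\zeta$ acting as $hD$. We abbreviate $T(x,hD)v$ by $Tv$.

We shall multiply $o(L)$ factors taken from a fixed finite set of polynomials or matrices over $\cO[\zeta]$. This is done on representatives of fixed degree, and the product is short. Suppose we change the representatives, reorder commuting factors, or use an identity valid over $\cO[\zeta]$. The error then has norm at most $L^2C^L$ times a fixed negligible net, so the action modulo null waves is unchanged.

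For $u\in\G(\Om)$ and a fast frequency $\sigma=(\U,\xi)$, the net $u_\sigma=e^{-ix\cdot\xi}u$ is a wave with $J=0$. For vectors $u$ we have $(P(D)u)_\sigma=P_\sigma u_\sigma$.

\begin{lemma}\label{regular}
A generalized function $u$ is $\Ga$-regular in $U$ if and only if $u_\sigma$ is null in $U$ for every fast frequency $\sigma$.
\end{lemma}
\begin{proof}
Let $u$ be $\Ga$-regular in $U$, and let $\sigma$ have direction $\theta$. Let $\vphi$ be a test net in a set $U_0$ as in (\ref{rapid}), and let $\phi\in\D(U_0)$ equal $1$ on its support. Then
\[
 \langle u_\sigma,\vphi\rangle=(2\pi)^{-n}\int\widehat{\phi u}(\xi-\eta)\,\hat\vphi(\eta)\,d\eta .
\]
The part $|\eta|\le|\xi|^{1/2}$ is negligible by (\ref{rapid}). The rest is negligible by (\ref{tail}).

Conversely, let $\chi$ be a cut-off net in $U$, equal to $1$ on a neighborhood $U_0$ of a given point. Let $\phi\in\D(U_0)$, and let $\Ga_0\subseteq\Ga\cup\{0\}$ be a closed cone. We have
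\[
 \widehat{\phi u}(\xi)=(2\pi)^{-n}\int\widehat{\chi u}(\xi-\eta)\,\hat\phi(\eta)\,d\eta .
\]
If $(\U,\xi)$ is fast, so is $(\U,\xi-\eta)$ for every net with $|\eta|\le|\xi|^{1/2}$. Thus $\widehat{\chi u}(\xi-\eta)$ is uniformly negligible for these $\eta$. As $\hat\phi$ decreases rapidly, $\widehat{\phi u}(\xi)$ is negligible. This is true for all ultrafilters. Therefore, for all $b\in(0,1)$ and $q$, and in the ordinary sense as $\eps\to0$,
\[
 \sup\{|\widehat{\phi u}(\xi)|:\ \xi\in\Ga_0,\ \eps^{-b}\le|\xi|\le\eps^{-1/b}\}=O(\eps^q).
\]
Choose $N_0$ with $\sup|\widehat{\phi u}|=O(\eps^{-N_0})$. Given $l\ge1$, choose $b<1/l$ so small that $|\widehat{\phi u}(\xi)|\le\eps^{-1/b}(1+|\xi|)^{-l-1}$ for all $\xi$ and small $\eps$. This takes care of $|\xi|\ge\eps^{-1/b}$. For $|\xi|\le\eps^{-b}$ we have $(1+|\xi|)^l\le2^l/\eps$. So (\ref{rapid}) holds with $N=N_0+1$.
\end{proof}

The next lemma replaces weak estimates by uniform ones.

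\begin{lemma}\label{smooth}
Let $v$ be a vector of waves in $\Om$, and let $A$ be a matrix over $\K[\zeta]$ with $Av\equiv0$. There is a net $a$ of smooth functions on $\Om$ with $a-v\equiv0$ and the following properties.
\begin{itemize}
\item[(a)] For each compact $K\subset\Om$ there is $C$ such that, for each $\alpha$, we have $\sup_K|\partial^\alpha a|\le e^{CL}$ for most $\eps$.
\item[(b)] Each derivative of $a$ is uniformly negligible on compact subsets of $\Om\setminus\supp v$. Each derivative of $Aa$ is so on compact subsets of $\Om$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be convolution with $\rho_{\delta h}$, and put
\[
 S_\delta=\sum_{l=L}^{2L}\binom{2L}{l}S^l(1-S)^{2L-l}.
\]
Then $S_\delta=S^LM_1$ and $1-S_\delta=(1-S)^LM_2$, where $M_1,M_2$ are convolutions with measures of total variation at most $9^L$. The kernel $k_\delta$ of $S_\delta$ is even and supported in $|x|\le2\delta$. For fixed $\delta$ it is a test net. With $C$ independent of $\delta\le1$ and $l\le L$, we have
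\begin{equation}\label{kernel}
 \|k_\delta\|_l\le9^L(CL/\delta)^n(C/\delta)^l,\qquad
 \|(1-S_\delta)\vphi\|_l\le(C\delta)^L\|\vphi\|_{l+L}.
\end{equation}

For an open set $U$ put $U_j=\{x:|x|\le j,\ \dist(x,\R^n\setminus U)\ge3/j\}$. Suppose a wave $w$ is null in $U$, and fix $j$. Then the derivatives of $S_{1/j}w$ of order at most $j$ are bounded by $\eps^j$ on $U_j$ for most $\eps$. Indeed, $\partial^\alpha k_{1/j}(x_\eps-\cdot)$ is a test net in $U$ for every net $x_\eps\in U_j$.

Apply this to $v$ on $\Om\setminus\supp v$ and to $Av$ on $\Om$. Let $J=o(L)$ be as in the definition of the wave $v$. By a diagonal argument choose $j=j(\eps)\to\infty$ so that these bounds hold, and also $j\le L$ and $j^J\le e^L$. Let $a$ be smooth on $\Om$ and equal to $S_{1/j}v$ near $\Om_j$.

Then (b) holds. The first inequality in (\ref{kernel}), with $l=J+|\alpha|$, gives (a). The second shows that $\langle v-a,\vphi\rangle=\langle v,(1-S_{1/j})\vphi\rangle$ is negligible for each test net $\vphi$.
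\end{proof}

Finally, we attach an ideal of complex polynomials to each wave $v$:
\[
 \fa(v)=\{Q\in\C[\zeta]:\ Q^Jv\equiv0\text{ for some net of positive integers }J=o(L)\}.
\]

\begin{lemma}\label{ideal}
The set $\fa(v)$ is a radical ideal, and it is proper if and only if $v\not\equiv0$. For $q\in\cO[\zeta]$ we have $\bar q\in\fa(v)$ if and only if $q^Jv\equiv0$ for some $J=o(L)$.
\end{lemma}
\begin{proof}
Consider the set of all $q\in\cO[\zeta]$ with $q^Jv\equiv0$ for some $J=o(L)$. It is an ideal, because $(q_1+q_2)^{2J}=T_1q_1^J+T_2q_2^J$ with $T_1,T_2$ short. It is clearly radical, and it contains $1$ exactly when $v\equiv0$.

It remains to show that this ideal contains every $q\in\m[\zeta]$. Choose a net $\delta\to0$ with $|q|\le\delta$ and $0<\delta<1$. Put $J=\lceil L/\sqrt{\log(1/\delta)}\,\rceil$. Then $J=o(L)$, and $|q^J|\le\exp(-L\sqrt{\log(1/\delta)}\,)$ is negligible.
\end{proof}

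\section{The regularity result for systems with constant coefficients}

By Lemma \ref{ideal}, a wave annihilated by an ideal $I\subseteq\K[\zeta]$ satisfies $\bar I\subseteq\fa(v)$. The following converse is the main step.

\begin{prop}\label{transfer}
Let $I\subseteq\K[\zeta]$ be an ideal, and let $v\not\equiv0$ be a wave in $\Om$ with $\bar I\subseteq\fa(v)$. Then there is a wave $w\not\equiv0$ in $\Om$ such that $\supp w\subseteq\supp v$ and $fw\equiv0$ for all $f\in I$.
\end{prop}
\begin{proof}
Consider the waves $v'\not\equiv0$ with $\supp v'\subseteq\supp v$ and $\bar I\subseteq\fa(v')$. Since $\C[\zeta]$ is Noetherian, we may replace $v$ by one of them for which $\p=\fa(v)$ is maximal among these ideals. Then $\p$ is prime. Indeed, let $(Q_1Q_2)^Jv\equiv0$ and $Q_1\notin\p$. The wave $v'=Q_1^Jv$ is not null, and $\fa(v')$ contains $\p$ and $Q_2$. So $Q_2\in\p$.

Let $\Theta,Y_j$ be the matrices of Lemma \ref{matrices}, of size $k\times k$, say. A polynomial matrix is applied to $v$ entry by entry, which gives a matrix of waves. We claim that
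\begin{equation}\label{nil}
 Y_j^{J_1}v\equiv0\quad(1\le j\le n)\ \text{ for some }J_1=o(L),
\end{equation}
whereas
\begin{equation}\label{notnil}
 \Theta^Jv\not\equiv0\quad\text{ for every }J=o(L).
\end{equation}

For some fixed $l$, every entry $q$ of every $Y_j^l$ has $\bar q\in\p$. By Lemma \ref{ideal} there is $J_0=o(L)$ with $q^{J_0}v\equiv0$ for all these $q$. An entry of $Y_j^{lk^2J_0}$ is a sum of at most $C^{J_0}$ products of $k^2J_0$ entries of $Y_j^l$. Each product contains some $q^{J_0}$. Grouping the products according to $q$, we write the entry as $\sum_qT_qq^{J_0}$ with $T_q$ short. This proves (\ref{nil}).

To prove (\ref{notnil}), let $\Theta_{(i)}$ act as $\Theta$ on the $i$th factor of $(\C^k)^{\otimes k}$. These $k$ matrices commute, and their sum acts on the antisymmetric tensor as $\tr\Theta$. By the multinomial formula, $(\sum_i\Theta_{(i)})^{kJ}=\sum_iT_i\Theta_{(i)}^J$, where the $T_i$ have short entries. So $(\tr\Theta)^{kJ}$ is a combination of the entries of $\Theta^J$ with short coefficients. If $\Theta^Jv\equiv0$, we would get $\tr\bar\Theta\in\p$, contrary to Lemma \ref{matrices}.

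Now choose finitely many generators of $I$ in $\cO[\zeta]$, all of degree at most $m$, and put $J=nJ_1$. Let $c\in\C^n$ be a net whose components are $(J+1)$st roots of unity. Define
\[
 E_\alpha(x)=\frac{(iL(x-c))^\alpha}{\alpha!},\qquad
 w_c=\sum_{|\alpha|\le J}E_\alpha(x)\,\Theta^{J+m-|\alpha|}Y^\alpha v .
\]
Since $\sum_\alpha|E_\alpha|\le e^{2nL}$, the entries of $w_c$ arise from $v$ by short operators. They are therefore waves with support in $\supp v$.

Let $f$ be one of the generators. We have $(hD)^\gamma E_\alpha=E_{\alpha-\gamma}$, so Leibniz' rule gives
\[
 fw_c=\sum_{|\beta|\le J}E_\beta(x)
 \sum_{\substack{|\gamma|\le m\\|\beta+\gamma|\le J}}
 \frac{\partial^\gamma f}{\gamma!}\,\Theta^{J+m-|\beta+\gamma|}Y^{\beta+\gamma}v .
\]
If $|\beta+\gamma|>J$, then $Y^{\beta+\gamma}$ contains some $Y_j^{J_1}$ as a factor. Dropping the restriction $|\beta+\gamma|\le J$ thus adds a term $\sum_jT_jY_j^{J_1}v$ with $T_j$ short, and this term is null by (\ref{nil}). After that, each inner sum contains the left side of (\ref{taylor}) as a factor. Hence $fw_c\equiv0$.

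It remains to choose $c$ so that $w_c\not\equiv0$. Each $E_\alpha$ is a polynomial of degree at most $J$ in each $c_j$, and it vanishes at $c=x$ unless $\alpha=0$. Lagrange interpolation at the roots of unity gives
\[
 \Theta^{J+m}v=\sum_c\ell_c(x)\,w_c,\qquad
 \ell_c(x)=(J+1)^{-n}\prod_{j=1}^n\sum_{l=0}^J(x_j/c_j)^l .
\]
By (\ref{notnil}), some entry of the left side has a non-negligible pairing with some test net. The sum has only $(J+1)^n$ terms. For each $\eps$ choose the $c$ whose term contributes most to this pairing. Then $\ell_cw_c\not\equiv0$. As $\ell_c$ is short, some entry $w$ of $w_c$ is not null.
\end{proof}

\begin{thm}\label{main}
Let $P(D)$ be any system with coefficients in $\gC$, and let $\om\subseteq\Om$ be any open subsets of $\R^n$. The following are equivalent:
\begin{itemize}
\item[(a)] $P$ propagates regularity from $\om$ to $\Om$;
\item[(b)] every oscillation $u$ on $\Om$ with $P(D)u=0$ and $u|_\om=0$ is zero;
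\item[(c)] for every fast frequency $\sigma=(\U,\xi)$, every $W_\sigma$-wave in $\Om$, along $\U$, which is null in $\om$ is null in $\Om$.
\end{itemize}
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b) follows from Lemma \ref{osc}.

(b) $\Rightarrow$ (c): Suppose $v\not\equiv0$ is a $W_\sigma$-wave which is null in $\om$. Then $\bar I_\sigma\subseteq\id(W_\sigma)\subseteq\fa(v)$. Proposition \ref{transfer} gives a wave $w\not\equiv0$, null in $\om$ and annihilated by $I_\sigma$. Among the non-null elements of $\K[\zeta]w$ choose one with maximal annihilator, and call it $w$ again. Its annihilator is a prime ideal $\mathfrak q\supseteq I_\sigma$.

Over the fraction field of $\K[\zeta]/\mathfrak q$, the matrix $P_\sigma$ has rank less than $\nu$. Hence there is $g\in\K[\zeta]^\nu$, not zero modulo $\mathfrak q$, with $P_\sigma g=0$ modulo $\mathfrak q$. The vector $gw$ is not null, it is null in $\om$, and $P_\sigma gw\equiv0$. Let $a$ be the net given by Lemma \ref{smooth} for $gw$ and $A=P_\sigma$. Since $a\not\equiv0$, there are a compact set $K\subset\Om$ and $N$ with $\sup_K|a|\ge\eps^N$ for most $\eps$.

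This lower bound, the conclusions (a) and (b) of Lemma \ref{smooth}, and (\ref{fast}) amount to countably many inequalities. Each holds for most $\eps$. Choose $\eps_k\downarrow0$ along which each of them holds eventually. For all other $\eps$ redefine $a_\eps=0$ and $\xi_\eps=\theta/\eps$. Now $a$ represents a nonzero element of $\Ginf(\Om)^\nu$ which vanishes in $\om$, and
\[
 P(D)(e^{ix\cdot\xi}a)=e^{ix\cdot\xi}P_\sigma(hD)a=0 .
\]
This contradicts (b).

(c) $\Rightarrow$ (a): Suppose $u$ violates (a). By Lemma \ref{regular} there is a fast frequency $\sigma$ such that some component $v$ of $u_\sigma$ is not null in $\Om$. By the same lemma, $v$ is null in $\om$ and $P_\sigma u_\sigma\equiv0$. Cramer's rule shows that $I_\sigma$ annihilates $v$. Hence $\bar I_\sigma\subseteq\fa(v)$. As $\fa(v)$ is radical, Lemma \ref{zeros} and the Nullstellensatz give $\id(W_\sigma)\subseteq\fa(v)$.

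Let $I$ be the ideal generated by $\id(W_\sigma)$ in $\K[\zeta]$. Its elements vanish on $W_\sigma$, so $\bar I=\id(W_\sigma)$. Proposition \ref{transfer}, applied to this ideal, gives a $W_\sigma$-wave that violates (c).
\end{proof}

\begin{cor}
Let $P$ and $P'$ be systems, possibly of different sizes. Assume that $W_\sigma(P)\subseteq W_\sigma(P')$ for every fast frequency $\sigma$. If $P'$ propagates regularity from $\om$ to $\Om$, then so does $P$.
\end{cor}
\begin{proof}
Every $W_\sigma(P)$-wave is a $W_\sigma(P')$-wave.
\end{proof}

\begin{rem}
If $W=\emptyset$, then $1\in\id(W)$ and every $W$-wave is null. By Example \ref{exWH}, Theorem \ref{main} with $\om=\emptyset$ therefore contains \cite[Theorem 5.5]{HO}.
\end{rem}

\section{Geometric criteria for the propagation of regularity}

We now study condition (c) of Theorem \ref{main}. In the first three lemmas, $W\subseteq\C^n$ is a fixed algebraic set and the ultrafilter is arbitrary.

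\begin{lemma}\label{holmgren}
Let $v$ be a $W$-wave. Suppose an open ball is disjoint from $\supp v$ and has a point $x_0\in\supp v$ on its boundary. Then the normal $N$ of the ball at $x_0$ is characteristic for $W$.
\end{lemma}
\begin{proof}
Let $x_0=0$, and let $N$ be the unit normal pointing into the ball. For large $C_0$, the polynomial $f(x)=x\cdot N-C_0\,x\cdot x$ satisfies $f(x)\le-|x|^2$ on $\supp v$. Assume that some $Q\in\id(W)$ of degree $\mu$ has $Q_\mu(N)\ne0$. We replace $v$ by the smooth net of Lemma \ref{smooth}, with $A=Q$.

For $\la\in\C\setminus0$ write
\[
 e^{-L\la f}Q(-hD)e^{L\la f}=(i\la)^\mu Q_\mu(N)(1-R),\qquad
 R=\sum_{|\alpha|\le\mu}r_\alpha(x)(hD/\la)^\alpha .
\]
The $r_\alpha$ are polynomials in $x$, bounded on compact sets uniformly for $|\la|\ge1$ and all $\eps$. Moreover,
\[
 r_0=1-Q_\mu(\nabla f)/Q_\mu(N)+O(1/|\la|).
\]
Let $\Delta_t\subset\C^n$ be the polydisc of radius $t$ about $0$. Choose a small $\delta>0$ and $\la_0\ge1$ such that $|r_0|\le1/4$ on $\Delta_{2\delta}$ for $|\la|\ge\la_0$. Put $j=\lceil c_0|\la|L\rceil$, where $c_0>0$ is a sufficiently small constant. Cauchy's inequalities give
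\[
 \sup_{\Delta_{t-\delta/j}}|Rg|\le\tfrac12\sup_{\Delta_t}|g|
\]
for entire $g$ and $\delta<t\le2\delta$. Hence $|R^lg|\le2^{-l}\sup_{\Delta_{2\delta}}|g|$ on $\Delta_\delta$ for $l\le j$.

Choose $\chi\in\D(\{|x|<\delta\})$ with $\chi=1$ for $|x|\le\delta/2$. Let $g$ be a net of entire functions, moderate on $\Delta_{2\delta}$, and put $G=\sum_{l<j}R^lg$. Then $g=(1-R)G+R^jg$, and integration by parts yields
\[
 \int\chi v\,g\,e^{L\la f}dx
 =\int\frac{Q(hD)(\chi v)}{(i\la)^\mu Q_\mu(N)}\,G\,e^{L\la f}dx
 +\int\chi v\,(R^jg)\,e^{L\la f}dx .
\]
The net $Q(hD)(\chi v)$ is moderate. It is negligible where $f\ge-\delta^2/8$, because $f\le-\delta^2/4$ on $\supp v\cap\supp\nabla\chi$. The net $\chi v$ is negligible where $f\ge c_0/3$. With $c=\min(\delta^2/8,c_0/3)$ we obtain
\begin{equation}\label{laplace}
 \Big|\int\chi v\,g\,e^{L\la f}dx\Big|\le e^{(C-c\re\la)L},
\end{equation}
uniformly on each compact subset of $\{\re\la\ge\la_0\}$. The constant $C$ depends on $g$ but not on the compact subset. The constant $c$ does not depend on $g$.

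Let $\psi$ be a cut-off net in $(-c/2,c/2)$, equal to $1$ near $0$. For $\tau\ge\la_0$, Laplace inversion and $L$ integrations by parts give
\[
 \psi(t)=\frac{L}{2\pi i}\int_{\re\la=\tau}e^{L\la t}\Psi(\la)\,d\la,\qquad
 |\Psi(\la)|\le e^{(C+c\tau/2)L}|\la|^{-L},
\]
where $\Psi(\la)=\int e^{-L\la t}\psi(t)\,dt$. Insert this in $\int\chi v\,g\,\psi(f)\,dx$. By (\ref{laplace}), the part $|\im\la|\le A$ contributes at most $e^{(C'-c\tau/2)L}$. The rest contributes at most $e^{C'(1+\tau)L}A^{1-L}$, which is smaller if $A=A(\tau)$ is large. Since $\tau$ is arbitrary,
\begin{equation}\label{moments}
 \int\chi\,\psi(f)\,v\,g\,dx\quad\text{is negligible.}
\end{equation}

Finally, let $\vphi$ be a test net in a neighborhood of $0$ on which $\chi\psi(f)=1$. Fix $A\ge1$. Define $g$ by $\hat g=\hat\vphi$ for $|\eta|\le AL$ and $\hat g=0$ elsewhere. Then $g$ is entire and moderate on $\Delta_{2\delta}$. By (\ref{tail}) and (\ref{moments}), $|\langle v,\vphi\rangle|\le e^{CL}A^{-L/2}$ with $C$ independent of $A$. So $v$ is null near $0$, a contradiction.
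\end{proof}

\begin{lemma}\label{sweep}
Let $\emptyset\ne\om\subseteq\Om$ be open and convex. Assume that every hyperplane which is characteristic for $W$ and meets $\Om$ also meets $\om$. Then every $W$-wave in $\Om$ which is null in $\om$ is null in $\Om$.
\end{lemma}
\begin{proof}
Let $F$ be the support of the wave, and suppose $y_1\in F$. Take $y_0\in\om$ and put $y_t=(1-t)y_0+ty_1$ for $0\le t\le1$. By hypothesis, $\max_tN\cdot y_t<\sup_{x\in\om}N\cdot x$ for every characteristic $N$. The characteristic unit vectors form a compact set. So there is a compact convex set $K$, with $y_0\in K\subset\om$, such that
\begin{equation}\label{supportfn}
 \max_tN\cdot y_t<\max_{x\in K}N\cdot x\qquad\text{for all characteristic }N .
\end{equation}

Let $K_t$ be the convex hull of $K$ and $y_t$. Choose $r>0$ smaller than $\dist(K,\R^n\setminus\om)$ and $\dist(K_1,\R^n\setminus\Om)$. By continuity, $\dist(K_t,F)=r$ for some $t$. This distance is attained at points $x\in F$ and $z\in K_t\setminus K$. Lemma \ref{holmgren}, applied to the ball of radius $r$ about $z$, shows that $N=x-z$ is characteristic.

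As $z$ is the point of $K_t$ nearest to $x$, it maximizes $y\mapsto N\cdot y$ on $K_t$. But $z$ is a convex combination of $y_t$ and a point of $K$, in which $y_t$ has positive weight. This contradicts (\ref{supportfn}).
\end{proof}

\begin{lemma}\label{nullwave}
If the unit vector $N$ is characteristic for $W$, there is a $W$-wave $v\not\equiv0$ in $\R^n$ with support in $\{x\cdot N\ge0\}$.
\end{lemma}
\begin{proof}
The point at infinity defined by $N$ lies in the projective closure of $W$. It therefore lies in the closure of an algebraic curve in $W$. A Puiseux expansion of this curve gives an integer $p\ge1$ and a map $\zeta(s)\in W$, holomorphic near a half plane $\im s\le-t_0<0$, with
\[
 N\cdot\zeta(s)=s,\qquad \zeta(s)=sN+O(|s|^{1-1/p}).
\]
Choose $1-1/p<\varrho<1$, and put
\[
 v(x)=\int_{\im s=-t}\exp\big(iLx\cdot\zeta(s)-L(is)^\varrho\big)\,ds,\qquad t\ge t_0 .
\]
For $x$ in a compact set the integrand is bounded by $\exp L(t\,x\cdot N+C-c|s|^\varrho)$, with $C$ and $c>0$ independent of $t$. So $v$ does not depend on $t$, and letting $t\to\infty$ shows that $v=0$ for $x\cdot N<0$. Clearly $Q(hD)v=0$ for $Q\in\id(W)$. The same bound shows that the functions $(hD)^\alpha v$, $|\alpha|\le ML$, are uniformly moderate on compact sets for each $M$.

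Thus $v$ is a $W$-wave, and its complex conjugate multiplied by a cut-off net $\chi$ is a test net. If $v\equiv0$, then $\int\chi|v|^2$ is negligible. As $\nabla v$ is moderate, $v$ would then be uniformly negligible on compact sets. However, $|v(yN)|\le Ce^{Lt_0y}$, and Fourier inversion on the line $\im s=-2t_0$ gives
\[
 \int_0^\infty v(yN)e^{-2Lt_0y}\,dy=2\pi h\,e^{-L(2t_0)^\varrho}.
\]
For a large fixed $T$, the part $y>T$ contributes less than half of the right side. So $v(yN)$ is not uniformly negligible for $0\le y\le T$.
\end{proof}

\begin{lemma}\label{glue}
Let $F\subseteq\R^n$ be closed. Consider the oscillations on $\R^n$ which solve $P(D)u=0$ and are supported in $F$. Assume that their supports cover a dense subset of $F$. Then there is $u\in\G(\R^n)^\nu$ with $P(D)u=0$ and $\supp u=F$ which is not $\Ga$-regular near any point of $F$.
\end{lemma}
\begin{proof}
Enumerate as $B_1,B_2,\dots$ the open balls with rational center and radius that meet $F$. For each $j$ choose such an oscillation $u_j$ which is not zero in $B_j$. There is a sequence $E_j$ of values of $\eps$, tending to $0$, along which the supremum of $|u_j|$ on some compact subset of $B_j$ exceeds a fixed power of $\eps$. Passing to subsequences, we may assume that the $E_j$ are disjoint.

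Multiply $u_j$ by a power of $\eps$ and drop finitely many terms of $E_j$, so that
\[
 |\partial^\alpha u_{j,\eps}(x)|\le\eps^j\qquad\text{for }\eps\in E_j,\ |\alpha|\le j,\ |x|\le j .
\]
Put $u_\eps=u_{j,\eps}$ for $\eps\in E_j$, and $u_\eps=0$ for all other $\eps$. Each estimate required for $u\in\G(\R^n)^\nu$, for $P(D)u=0$ and for $\supp u\subseteq F$ is automatic on all but finitely many $E_j$. On those it follows from the corresponding property of $u_j$. If $u$ were $\Ga$-regular in $B_j$, so would be the oscillation $1_{E_j}u=1_{E_j}u_j$. This contradicts Lemma \ref{osc}.
\end{proof}

For a nonempty open convex set $\om$, consider the open half spaces which contain $\om$ and whose boundary is characteristic for $P$. Let $\hat\om$ be the interior of their intersection, with $\hat\om=\R^n$ if there are none.

\begin{thm}\label{convex}
Let $\emptyset\ne\om\subseteq\Om$ be open and convex.
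\begin{itemize}
\item[(a)] $P$ propagates regularity from $\om$ to $\Om\cap\hat\om$.
\item[(b)] There is $u\in\G(\R^n)^\nu$ with $P(D)u=0$ which vanishes in $\hat\om$ and is not $\Ga$-regular near any other point.
\end{itemize}
In particular, $P$ propagates regularity from $\om$ to $\Om$ if and only if every characteristic hyperplane that meets $\Om$ meets $\om$.
\end{thm}
\begin{proof}
A characteristic hyperplane that misses $\om$ also misses $\hat\om$. So (a) follows from Theorem \ref{main} and Lemma \ref{sweep}, applied to each $W_\sigma$ separately.

For (b), let $N$ be a characteristic unit vector with $\om\subseteq\{x\cdot N<c\}$. By Lemma \ref{nullwave} and Theorem \ref{main}, the equation $P(D)u=0$ is solved by a nonzero oscillation on $\R^n$ on whose support $x\cdot N$ is bounded below. Consider its translates that are supported in $\{x\cdot N\ge c\}$. Their supports cover $\{x\cdot N>c\}$. The union of these open half spaces is dense in $\R^n\setminus\hat\om$, so Lemma \ref{glue} applies.

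The condition in the last assertion says precisely that $\Om\subseteq\hat\om$.
\end{proof}

\begin{thm}\label{subspace}
For a linear subspace $V\subseteq\R^n$ the following are equivalent:
\begin{itemize}
\item[(a)] some limit variety of $P$ contains a translate of $V^\perp+iV^\perp$;
\item[(b)] there is $u\in\G(\R^n)^\nu$ with $P(D)u=0$ and $\supp u=V$ which is not $\Ga$-regular near any point of $V$;
\item[(c)] for some open set $\Om$, $P$ does not propagate regularity from $\Om\setminus V$ to $\Om$.
\end{itemize}
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b): Let $z+V^\perp+iV^\perp\subseteq W_\sigma$, and let $\delta_V$ be Lebesgue measure on $V$. For $Q\in\id(W_\sigma)$, the polynomial $Q(z+\zeta)$ lies in the ideal generated by the forms $e\cdot\zeta$ with $e\in V$. Hence $e^{iLx\cdot z}\delta_V$ is a $W_\sigma$-wave, and its support is $V$. By Theorem \ref{main}, a nonzero oscillation supported in $V$ solves $P(D)u=0$. Translate it along $V$ and apply Lemma \ref{glue}.

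(b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (a): By Theorem \ref{main} there is a $W_\sigma$-wave $v\not\equiv0$ in $\Om$ with support in $V$. We take it smooth, as in Lemma \ref{smooth}. The ideal $\fa(v)$ is proper and contains $\id(W_\sigma)$. So its zero set is a nonempty algebraic subset of $W_\sigma$. It suffices to show that $\fa(v)$ is invariant under translation by every $\eta\in V^\perp$, since an algebraic set containing $z+V^\perp$ contains $z+V^\perp+iV^\perp$.

By a diagonal argument there is a positive net $\delta\to0$ such that $v$ is uniformly negligible on $K\cap\{|x\cdot\eta|\ge\delta\}$ for each compact $K\subset\Om$. Put
\[
 J=\Big\lceil L\big/\sqrt{\log(1/\delta)}\Big\rceil,\qquad
 T(x)=\sum_{l<J}\frac{(iLx\cdot\eta)^l}{l!}.
\]
Then $T$ is short. For $|x\cdot\eta|\le\delta$ we have $|e^{iLx\cdot\eta}-T|\le(eL\delta/J)^J\le\delta^{J/2}$, which is negligible. Hence $e^{iLx\cdot\eta}v-Tv\equiv0$.

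Let $Q\in\fa(v)$, say $Q^{J'}v\equiv0$. For $|\gamma|<J$ we have $\partial^\gamma(Q^{J+J'})/\gamma!=B_\gamma Q^{J'}$ with $|B_\gamma|\le C^{J+J'}$. To see this, expand $Q(\zeta+\zeta')^{J+J'}$ binomially in $Q(\zeta)$ and $Q(\zeta+\zeta')-Q(\zeta)$. Therefore
\[
 Q(hD)^{J+J'}(Tv)=\sum_{|\gamma|<J}\big((hD)^\gamma T\big)\,B_\gamma\,Q^{J'}v\equiv0 .
\]
Replace $Tv$ by $e^{iLx\cdot\eta}v$ and multiply by $e^{-iLx\cdot\eta}$. We get $Q(hD+\eta)^{J+J'}v\equiv0$, that is, $Q(\cdot+\eta)\in\fa(v)$.
\end{proof}

Suppose that an irreducible component of a limit variety has the form $z+E$, with $E\subseteq\C^n$ a linear subspace. Put $V=(E\cap\R^n)^\perp$. The connected components of the nonempty sets $\Om\cap(x+V)$ are called \emph{bicharacteristic leaves} of $P$ in $\Om$.

\begin{thm}\label{leaves}
Assume that every irreducible component of every limit variety of $P$ is an affine subspace. Let $\om\subseteq\Om$ be any open sets. Then $P$ propagates regularity from $\om$ to $\Om$ if and only if every bicharacteristic leaf in $\Om$ meets $\om$.
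\end{thm}
\begin{proof}
Suppose a leaf belonging to $z+E\subseteq W_\sigma$ misses $\om$. The leaf is closed in $\Om$, and $V^\perp+iV^\perp\subseteq E$. So $e^{iLx\cdot z}$ times Lebesgue measure on the leaf is a $W_\sigma$-wave that violates Theorem \ref{main}(c).

Conversely, let a $W_\sigma$-wave $v$ violate that condition. Replace $v$ by a non-null element of $\C[\zeta]v$ with maximal annihilator in $\C[\zeta]$. This annihilator is prime and contains $\id(W_\sigma)$. So it contains the ideal of one component $z+E$, and $v$ is a $(z+E)$-wave.

The characteristic vectors of $z+E$ are the nonzero vectors of $V^\perp$. Let a segment in $\Om$, parallel to $V$, start at a point outside $\supp v$. Apply Lemma \ref{sweep} to a small ball about that point and to the tube of the same radius about the segment. It shows that the segment misses $\supp v$. Hence $\supp v$ is a nonempty union of leaves, and these miss $\om$.
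\end{proof}

We end with three increasingly general classes of operators.

\begin{cor}\label{three}
Let $P$ be any system with coefficients in $\gC$.
\begin{itemize}
\item[(a)] $P$ propagates regularity from $\emptyset$ to every open set if and only if all its limit varieties are empty.
\item[(b)] $P$ propagates regularity from $\om$ to $\Om$, whenever $\om\ne\emptyset$ and $\Om$ is connected, if and only if it has no characteristic vector.
\item[(c)] $P$ propagates regularity from $\Om\setminus K$ to $\Om$, whenever $K\subset\Om$ is compact, if and only if no limit variety equals $\C^n$.
\end{itemize}
\end{cor}
\begin{proof}
Part (a) is Theorem \ref{subspace} with $V=\R^n$. The conditions in (b) and (c) are necessary by Theorem \ref{convex} and by Theorem \ref{subspace} with $V=\{0\}$, respectively.

For sufficiency, apply Theorem \ref{main} and Lemma \ref{holmgren} to the support $F$ of a $W_\sigma$-wave. If $\Om$ is connected and $\emptyset\ne F\ne\Om$, some ball touches $F$ from outside, which gives a characteristic vector. If $F$ is compact and nonempty, balls touch it from every direction. Then all vectors are characteristic for $W_\sigma$, so $\id(W_\sigma)=0$.
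\end{proof}

\begin{rem}
(i) For scalar operators with invertible weight function, and $\Ga=\R^n\setminus0$, the necessity in Corollary \ref{three}(a) is Garetto's result \cite[Theorem 3.9]{Ga08}, \cite{Ga09}.

(ii) Theorem \ref{main} has no restriction on the system or on the open sets, but we have turned its condition (c) into a purely geometric one only in the cases of this section. The hyperplane condition does not suffice in general: in Example \ref{exHelm}, take $\Om=\R^3$ and let $\om$ be the complement of a line. We do not have a geometric description of the supports of $W$-waves for an arbitrary variety $W$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} N.~Bourbaki. {\em Commutative Algebra, Chapters 1--7}. Springer-Verlag, Berlin, 1989.

\bibitem{Ga08} C.~Garetto. Fundamental solutions in the Colombeau framework: applications to solvability and regularity theory. {\em Acta Appl. Math.}, 102:281--318, 2008. Numbering as in arXiv:math/0701344.

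\bibitem{Ga09} C.~Garetto. Closed graph and open mapping theorems for topological $\gC$-modules and applications. {\em Math. Nachr.}, 282:1159--1188, 2009.

\bibitem{Ga10} C.~Garetto. $\G$- and $\Ginf$-hypoellipticity of partial differential operators with constant Colombeau coefficients. {\em Banach Center Publ.}, 88:111--131, 2010.

\bibitem{GGO} C.~Garetto, T.~Gramchev, and M.~Oberguggenberger. Pseudodifferential operators with generalized symbols and regularity theory. {\em Electron. J. Differential Equations}, 2005(116):1--43, 2005.

\bibitem{GH} C.~Garetto and G.~H\"ormann. Microlocal analysis of generalized functions: pseudodifferential techniques and propagation of singularities. {\em Proc. Edinb. Math. Soc.}, 48:603--629, 2005.

\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, and R.~Steinbauer. {\em Geometric Theory of Generalized Functions with Applications to General Relativity}. Kluwer, Dordrecht, 2001.

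\bibitem{H1} L.~H\"ormander. {\em The Analysis of Linear Partial Differential Operators}, volume~I. Springer-Verlag, second edition, 1990.

\bibitem{H2} L.~H\"ormander. {\em The Analysis of Linear Partial Differential Operators}, volume~II. Springer-Verlag, 1983.

\bibitem{HO} G.~H\"ormann and M.~Oberguggenberger. Elliptic regularity and solvability for partial differential equations with Colombeau coefficients. {\em Electron. J. Differential Equations}, 2004(14):1--30, 2004. Numbering as in arXiv:math/0301331.

\bibitem{HOP} G.~H\"ormann, M.~Oberguggenberger, and S.~Pilipovi\'c. Microlocal hypoellipticity of linear partial differential operators with generalized functions as coefficients. {\em Trans. Amer. Math. Soc.}, 358:3363--3383, 2006.

\bibitem{LR} A.~H. Lightstone and A.~Robinson. {\em Nonarchimedean Fields and Asymptotic Expansions}. North-Holland, Amsterdam, 1975.

\bibitem{MS} D.~Maclagan and B.~Sturmfels. {\em Introduction to Tropical Geometry}. American Mathematical Society, Providence, 2015.

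\bibitem{R} A.~Robinson. {\em Complete Theories}. North-Holland, Amsterdam, 1956.

\end{thebibliography}

\end{document}
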